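# The scattering matrix and the Weyl function without trace class or limiting absorption hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, Malamud and Neidhardt expressed the scattering matrix of two self-adjoint extensions through the Weyl function, under a trace class hypothesis. We show that their formula, read as a limit in measure, holds whenever the wave operators exist. It holds almost everywhere if the wave operators converge at a square-Dini rate, and this rate is optimal. We also characterize existence and completeness of the mean wave operators in terms of the Weyl function, and give an explicit sufficient condition for the ordinary ones. Applications include elliptic operators with bounded measurable coefficients and Lipschitz boundaries in every dimension.

## 1. Introduction

Let $A,B$ be the self-adjoint extensions of a simple symmetric operator given by $\Gamma_0=0$ and $\Gamma_1=0$ in a $B$-generalized boundary triple with Weyl function $M$. The main theorem of [BMN] assumes that $M$ is an invertible self-adjoint constant plus a trace class valued function. It concludes that the scattering matrix is
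$$S(\lambda)=I-2i\sqrt{\operatorname{Im}M(\lambda+i0)}\;M(\lambda+i0)^{-1}\sqrt{\operatorname{Im}M(\lambda+i0)}.\tag{1}$$
The applications in [BMN] are confined to smooth boundaries in dimensions two and three.

### Previous results

* Mantile and Posilicano [MP1] removed the trace class condition. They obtain complete wave operators when $A$ has a spectral gap and $\operatorname{Im}M$ and $M^{-1}$ are locally uniformly bounded near an open set of full measure. Their formula for $S(\lambda)$ further requires semiboundedness, a limiting absorption principle in weighted $L^2$ spaces, and a compactness condition. It covers the Laplacian with compact Lipschitz boundaries in any dimension. Decaying potentials are added in [MP2].
* Other representations of $S(\lambda)$, under Hilbert–Schmidt or trace class assumptions, are given in [CKS] and [Ad].
* For ordinary boundary triples, Malamud and Neidhardt [MN] proved that $A^{ac}$ and $B^{ac}$ are unitarily equivalent if $M$ has weak boundary values a.e. and the resolvent difference is compact.
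* The Birman–Yafaev stationary scheme [Y, Chapters 2 and 5] gives formulas for $S(\lambda)$ under the assumption that suitable resolvent limits exist a.e.

### New results

* **Theorem A** proves the formula with no hypothesis except the existence of the wave operators. Completeness and boundary values of $M$ are not assumed.
* **Theorem B** shows that the modes of convergence in Theorem A are optimal.
* **Theorem C** is a necessary and sufficient condition for existence and completeness of the mean wave operators.
* **Theorem D** gives complete ordinary wave operators and the pointwise formula when only $\operatorname{Im}M$ and $\operatorname{Im}M^{-1}$ are bounded on almost every vertical segment. It contains the main theorem of [BMN] and the completeness criterion of [MP1]. It also upgrades the unitary equivalence of [MN] to complete scattering (Corollary E).

We use several classical tools: the Plancherel identity of stationary scattering theory and Kato's smoothness argument (see [Y]), and Privalov's sawtooth construction (see [K]). The resolvent framework follows Posilicano's, as presented in [MP1].

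## 2. Setting and results

Hilbert spaces are separable, and inner products are linear in the first entry. For self-adjoint $H$, let $R_H(\zeta)=(H-\zeta)^{-1}$ and let $E_H$ be the spectral measure. Throughout,
$$z=z_+=\lambda+i\varepsilon,\qquad z_-=\bar z,\qquad \varepsilon>0,$$
and $\zeta,w$ are arbitrary nonreal points. Unspecified limits are taken as $\varepsilon\downarrow0$. Convergence *in measure* refers to $d\mu=d\lambda/(1+\lambda^2)$.

Fix a Borel set $X\subset\mathbb R$; the main case is $X=\mathbb R$. A function $F$ is *vertically bounded* if $\sup_{0<\varepsilon\le1}\|F(\lambda+i\varepsilon)\|<\infty$ for a.e. $\lambda\in X$.

### Krein representations

Let $A,B$ be self-adjoint in $\mathfrak H$. A *Krein representation* of $(A,B)$ consists of injective operators $\gamma(\zeta)\in\mathcal B(\mathcal H,\mathfrak H)$ and operators $N(\zeta)\in\mathcal B(\mathcal H)$ such that
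$$\gamma(\zeta)=\gamma(w)+(\zeta-w)R_A(\zeta)\gamma(w),\tag{2}$$
$$R_B(\zeta)=R_A(\zeta)-\gamma(\zeta)N(\zeta)\gamma(\bar\zeta)^*.\tag{3}$$
Every pair has one: take $\mathcal H=\mathfrak H$ and $\gamma(\zeta)=(A-i)R_A(\zeta)$, and solve (3) for $N$. Put
$$Y(z)=\varepsilon\,\gamma(z)^*\gamma(z),\qquad \Theta(z)=I-2i\,Y(z)^{1/2}N(z)Y(z)^{1/2}.$$
In [BMN] one has $Y=\operatorname{Im}M$ and $N=M^{-1}$. Thus $\Theta(z)$ is the right side of (1) evaluated at $z$.

The closed span $\mathfrak H_0$ of the ranges of all $\gamma(\zeta)$ reduces $A$ and $B$, and $A=B$ on $\mathfrak H_0^\perp$. Scattering is trivial there. All statements about spectral representations and $S(\lambda)$ therefore refer to the parts of $A,B$ in $\mathfrak H_0$. In the general theory we assume $\mathfrak H_0=\mathfrak H$, which is the simplicity assumption of [BMN].

### Wave operators

For $H=A,B$ let $\mathfrak H_H=E_H(X)\mathfrak H^{ac}(H)$, with orthogonal projection $P_H$. Let $W(t)=e^{itB}e^{-itA}$. The *ordinary* wave operators are the strong limits $W_\pm$ of $W(t)$ on $\mathfrak H_A$ as $t\to\pm\infty$. The *mean* wave operators are defined by the weaker requirement
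$$2\varepsilon\int_0^\infty e^{-2\varepsilon t}\|W(\pm t)f-W_\pm f\|^2\,dt\to0,\qquad f\in\mathfrak H_A.\tag{4}$$
Mean wave operators are isometric. Shifting $t$ in (4) shows that they intertwine $A$ and $B$, so they map into $\mathfrak H_B$. They are *complete* if they map onto $\mathfrak H_B$.

Fix direct integral representations of $A^{ac}$ and $B^{ac}$ over Lebesgue measure. Write $f_H(\lambda)$ for the section representing the $H$-absolutely continuous component of $f$. The contraction $S=W_+^*W_-$ commutes with $A$, and its fibres form the scattering matrix $S(\lambda)$.

For $h\in\mathcal H$ put
$$h_\lambda=\sqrt\pi\,(\lambda-i)\,(\gamma(i)h)_A(\lambda).$$
Since $\operatorname{ran}\gamma(i)$ is generating for $A$, these vectors span a dense subspace of almost every fibre as $h$ runs through a countable dense set. We shall see that $(Y(z)h,k)\to(h_\lambda,k_\lambda)$ a.e. So $h_\lambda$ plays the role of $\sqrt{\operatorname{Im}M(\lambda+i0)}\,h$, even when that operator does not exist.

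**Theorem A.** *Suppose that the mean wave operators $W_\pm$ exist.*

(a) *For all $h,k\in\mathcal H$,*
$$\bigl(\Theta(z)Y(z)^{1/2}h,\;Y(z)^{1/2}k\bigr)\longrightarrow (S(\lambda)h_\lambda,k_\lambda)\tag{5}$$
*in measure on $X$.*

(b) *The convergence in (5) holds a.e. on $X$ if, for each sign, a dense set of $f\in\mathfrak H_A$ satisfies*
$$\int_1^\infty\|W(\pm t)f-W_\pm f\|^2\,\frac{dt}{t}<\infty.\tag{6}$$

(c) *If $Y$ is vertically bounded, the strong limit $Y(\lambda+i0)$ exists a.e. on $X$. The fibres can be taken to be $\mathcal H_\lambda=\overline{\operatorname{ran}}\,Y(\lambda+i0)$, with $h_\lambda=Y(\lambda+i0)^{1/2}h$. If $\Pi_\lambda$ is the projection onto $\mathcal H_\lambda$, then along some sequence $\varepsilon\downarrow0$ independent of $\lambda$,*
$$S(\lambda)=\operatorname{w-lim}\ \Pi_\lambda\Theta(\lambda+i\varepsilon)|_{\mathcal H_\lambda}\quad\text{for a.e. }\lambda\in X.\tag{7}$$
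*Under the hypothesis of (b), the full limit exists in (7).*

**Theorem B.** *Let $\omega:[1,\infty)\to(0,\infty)$ decrease to $0$, with $\int_1^\infty\omega(t)^2\,dt/t=\infty$. Let $A=-i\,d/dx$ in $L^2(\mathbb R)$ and $X=\mathbb R$. There is a self-adjoint $B$ with $B-A\in\bigcap_{p>1}\mathfrak S_p$ such that:*

* *the ordinary wave operators exist and are unitary, and $S=I$;*
* *$\|W(\pm t)f-W_\pm f\|=O(\omega(t))$ for every $f\in C_c^\infty(\mathbb R)$;*
* *in every Krein representation and for every $h$, the left side of (5) with $k=h$ has no limit at a.e. $\lambda$ with $h_\lambda\ne0$.*

For the next theorem, call a Borel function $X\to\mathcal H$ *elementary* if its values lie in a finite-dimensional subspace. For elementary $h,k$ put
$$d_\pm(h,k)=\limsup_{\varepsilon\downarrow0}\int_X\min\Bigl\{1,\bigl\|Y(z)^{1/2}\bigl(h(\lambda)-N(z_\pm)k(\lambda)\bigr)\bigr\|\Bigr\}\,d\mu(\lambda).$$

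**Theorem C.** *Suppose $N(i)$ is injective, as it is when $N=M^{-1}$. The mean wave operator $W_\pm$ exists if and only if $\inf_k d_\pm(h,k)=0$ for every constant $h$. It is then complete if and only if $\inf_h d_\pm(h,k)=0$ for every constant $k$. The infima are over elementary functions.*

**Theorem D.** *Suppose $Y$ and $\operatorname{Im}N$ are vertically bounded. Then the ordinary wave operators exist and are complete. For a.e. $\lambda\in X$ the strong limit $\Theta(\lambda+i0)$ exists, and*
$$S(\lambda)=\Theta(\lambda+i0)|_{\mathcal H_\lambda}.$$
*If $N$ is also vertically bounded, it has strong limits a.e. on $X$, and on $\mathcal H_\lambda$*
$$S(\lambda)=I-2i\,Y(\lambda+i0)^{1/2}N(\lambda+i0)Y(\lambda+i0)^{1/2}.\tag{8}$$

**Corollary E.** *All conclusions of Theorem D, including (8), hold in each of the following cases.*

(i) *$E_A(I)\gamma(i)$ and $E_B(I)\gamma(i)N(i)$ are Hilbert–Schmidt for every bounded interval $I$. The limits of $Y$ and $N$ then exist in norm.*

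(ii) *$A$ is the extension $\Gamma_0=0$ for an ordinary boundary triple whose Weyl function $M$ is vertically bounded, and $B$ is any self-adjoint extension with $R_B(i)-R_A(i)$ compact. Here $Y=\operatorname{Im}M$ and $N=(M-\Xi)^{-1}$, where $\Xi$ is the boundary relation of $B$.*

Condition (i) is the analogue of Birman's local trace class condition; compare [Y, Chapter 6] and [Az]. The hypothesis of [BMN] implies it, even with $I=\mathbb R$. The hypothesis of [MN] implies (ii).

## 3. Preliminaries

### 3.1. Algebraic identities

Let $C_H=(H-\bar z)R_H(z)=I+2i\varepsilon R_H(z)$, a unitary operator. By (2), $C_A\gamma(\bar z)=\gamma(z)$. Write the polar decomposition $\sqrt\varepsilon\,\gamma(z)=V_zY(z)^{1/2}$, where $V_z$ is an isometry. Then (3) gives
$$C_BC_A^*=I-2i\varepsilon\,\gamma(z)N(z)\gamma(z)^*=V_z\Theta(z)V_z^*+(I-V_zV_z^*).$$
Hence $\Theta(z)$ is unitary, and
$$\bigl(\Theta(z)Y(z)^{1/2}h,Y(z)^{1/2}k\bigr)=\varepsilon\,\bigl(C_B\gamma(\bar z)h,\gamma(z)k\bigr).\tag{9}$$

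Taking adjoints in (3) gives $N(\zeta)^*=N(\bar\zeta)$. Insert (3) in the resolvent identity for $B$ and use (2). After cancelling the injective factor $\gamma(w)$ on the left and the factor $\gamma(\bar\zeta)^*$, which has dense range, on the right, we get
$$N(w)-N(\zeta)=(\zeta-w)N(w)\gamma(\bar w)^*\gamma(\zeta)N(\zeta).\tag{10}$$

Put $\gamma_A=\gamma$ and $\gamma_B=\gamma N$. By (2), (3) and (10), $\gamma_B$ satisfies (2) with $B$ in place of $A$. Also
$$R_A(\zeta)-R_B(\zeta)=\gamma_B(\zeta)\gamma_A(\bar\zeta)^*=\gamma_A(\zeta)\gamma_B(\bar\zeta)^*.\tag{11}$$
Since $BR_B(i)R_A(i)-R_B(i)AR_A(i)=R_A(i)-R_B(i)$, we have in the strong sense
$$\frac d{dt}\,R_B(i)W(t)R_A(i)=i\,e^{itB}\gamma_B(i)\gamma_A(-i)^*e^{-itA}.\tag{12}$$

For $H=A,B$ define
$$Y_H(z)=\varepsilon\gamma_H(z_\pm)^*\gamma_H(z_\pm),\qquad Q_H(\zeta)=\gamma_H(i)^*(I+\zeta H)R_H(\zeta)\gamma_H(i).$$
The first expression does not depend on the sign. The functional calculus gives
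$$Q_H(\zeta)-Q_H(w)=(\zeta-w)\gamma_H(\bar w)^*\gamma_H(\zeta),\qquad \operatorname{Im}Q_H(z)=Y_H(z).\tag{13}$$
We have $Y_A=Y$ and, by (10), $Y_B=N^*YN=-\operatorname{Im}N$. In particular $N+Q_B$ is constant on $\mathbb C_+$. For a boundary triple, $M-Q_A$ is constant.

### 3.2. Poisson integrals

Define $J_H^\pm f(\lambda)=\sqrt{\varepsilon/\pi}\,R_H(z_\pm)f$. For each $\varepsilon$ this is an isometry $\mathfrak H\to L^2(\mathbb R;\mathfrak H)$, and $C_HJ_H^-=J_H^+$. Writing resolvents as Laplace transforms, Plancherel's theorem gives
$$\|J_A^\pm f-J_B^\pm g\|_{L^2}^2=2\varepsilon\int_0^\infty e^{-2\varepsilon t}\|W(\pm t)f-g\|^2dt.\tag{14}$$

The function $(J_H^\pm f(\lambda),J_H^\pm g(\lambda))$ is the Poisson integral of the measure $(E_H(\cdot)f,g)$. By Fatou's theorem,
$$(J_H^\pm f(\lambda),J_H^\pm g(\lambda))\to(f_H(\lambda),g_H(\lambda))\quad\text{a.e. on }\mathbb R.\tag{15}$$

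Write $u\sim v$ if $\|u_\varepsilon(\lambda)-v_\varepsilon(\lambda)\|\to0$ a.e. on $X$. Expanding squared norms and using (15), we get, for bounded Borel $\varphi$,
$$J_H^\pm f\sim J_H^\pm P_Hf,\qquad J_H^\pm\varphi(H)f\sim\varphi(\lambda)J_H^\pm f.\tag{16}$$
From (2) and (15),
$$\sqrt\varepsilon\,\gamma_H(z_\pm)h\sim\sqrt\pi\,(\lambda-w)\,J_H^\pm\gamma_H(w)h.\tag{17}$$
In particular $(Y(z)h,k)\to(h_\lambda,k_\lambda)$ a.e.

### 3.3. Boundary values

For a nonempty compact set $E\subset[-m,m]$, let
$$D_E=\{x+iy:\ |x|<m+1,\ \operatorname{dist}(x,E)<y<2m+2\}.$$
This is a Jordan domain with rectifiable boundary. Let $\kappa$ map the unit disc conformally onto it. We use two standard facts from Privalov's construction [K, Chapters II and III]. Null sets of the two boundaries correspond under $\kappa$. For a.e. $\lambda\in E$, the vertical segment ending at $\lambda$ is the image of a curve approaching the circle nontangentially.

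**Lemma 1.** *Let $F:\mathbb C_+\to\mathcal B(\mathcal K)$ be holomorphic, with $\operatorname{Im}F\ge0$ vertically bounded. For each $h\in\mathcal K$, both $F(z)h$ and $F(z)^*h$ converge in norm for a.e. $\lambda\in X$.*

*Proof.* It suffices to work on the compact sets
$$E=\{\lambda\in[-m,m]:\ \|\operatorname{Im}F(\lambda+i\varepsilon)\|\le m\text{ for }0<\varepsilon\le1\}.$$
Harnack's inequality, applied to $(\operatorname{Im}F\,v,v)$ for unit vectors $v$, shows that $\operatorname{Im}F$ is bounded on $D_E$. Write $F(\kappa(\xi))=\sum F_n\xi^n$. Then
$$2i\operatorname{Im}F(\kappa(\xi))h=(F_0-F_0^*)h+\sum_{n\ge1}\bigl(\xi^nF_nh-\bar\xi^{\,n}F_n^*h\bigr)$$
is bounded in the disc. Parseval's identity gives $\sum(\|F_nh\|^2+\|F_n^*h\|^2)<\infty$. Hilbert space valued $H^2$ functions have nontangential norm limits a.e., and the two facts above finish the proof. ∎

**Lemma 2.** *If $Y_H$ is vertically bounded, then $Y_H(z)$ converges strongly a.e. on $X$. For each $f\in\mathfrak H$, the vectors $\gamma_H(z_\pm)^*f$ converge in norm a.e. on $X$.*

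*Proof.* For the first claim, apply Lemma 1 to $Q_H$ and a countable dense set of vectors, and use vertical boundedness.

For the second, define $F(z)$ on $\mathcal H\oplus\mathbb C$ by
$$F(z)(h,c)=\bigl(Q_H(z)h+c\,\gamma_H(\bar z)^*f,\ \ (\gamma_H(z)h,f)+c\,(R_H(z)f,f)\bigr).$$
By (2) and (13), the quadratic form of $\operatorname{Im}F(z)$ is $\varepsilon\|\gamma_H(z)h+cR_H(z)f\|^2$. So $\operatorname{Im}F$ is nonnegative, and it is vertically bounded by (15). Apply Lemma 1 to the vector $(0,1)$. ∎

## 4. Proof of Theorem A

**(a)** Put $f=P_A\gamma(i)h$ and $g=P_A\gamma(i)k$. By (9) and (15)–(17), a.e. on $X$,
$$\bigl(\Theta(z)Y(z)^{1/2}h,Y(z)^{1/2}k\bigr)=\pi(1+\lambda^2)\,(C_BJ_A^-f,J_A^+g)+o(1).\tag{18}$$
Let $D^\pm=J_A^\pm-J_B^\pm W_\pm$. By (4) and (14), $D^-f$ and $D^+g$ tend to zero in $L^2$.

The intertwining property gives, at each $\lambda$,
$$(C_BJ_B^-W_-f,J_B^+W_+g)=(J_B^+W_-f,J_B^+W_+g)=(J_A^+Sf,J_A^+g).$$
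Since $C_B$ is unitary, it follows that, pointwise in $\lambda$,
$$\bigl|(C_BJ_A^-f,J_A^+g)-(J_A^+Sf,J_A^+g)\bigr|\le\|D^-f\|\,\|J_A^+g\|+\|J_A^-f\|\,\|D^+g\|.\tag{19}$$
The right side tends to zero in $L^1$. By (15), $(J_A^+Sf,J_A^+g)\to(S(\lambda)f_A(\lambda),g_A(\lambda))$ a.e. Together with (18), this proves (5).

**(b)** By (19) it suffices to show that $D^\pm f\to0$ a.e. for every $f\in\mathfrak H_A$. By (15), $\limsup\|D^\pm f(\lambda)\|\le2\|f_A(\lambda)\|$ a.e. The set of $f$ with the required property is therefore closed, and we may assume (6). We treat the sign $+$; the other is symmetric.

The function $F(z)=R_A(z)f-R_B(z)W_+f$ is holomorphic. By (14) and (6),
$$\int_0^1\!\!\int_{\mathbb R}\|F(x+iy)\|^2dx\,dy=\pi\int_0^\infty\|W(t)f-W_+f\|^2\,\frac{1-e^{-2t}}t\,dt<\infty.$$
By Fubini's theorem, for a.e. $\lambda$ the function $\|F\|^2/y$ is integrable over the cone $\{|x-\lambda|<y<1\}$. For small $\varepsilon$, the disc $\Delta_\varepsilon$ with centre $z$ and radius $\varepsilon/2$ lies in this cone. Subharmonicity gives
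$$\pi\|D^+f(\lambda)\|^2=\varepsilon\|F(z)\|^2\le\frac6\pi\iint_{\Delta_\varepsilon}\|F\|^2\,\frac{dx\,dy}y\to0.$$

**(c)** By Lemma 2, $Y(z)$ converges strongly a.e. on $X$, and hence so does $Y(z)^{1/2}$. For $h,k$ in a countable dense set we have $(h_\lambda,k_\lambda)=(Y(\lambda+i0)h,k)$ a.e. So $h_\lambda\mapsto Y(\lambda+i0)^{1/2}h$ extends to a measurable family of unitary maps from the fibres onto $\mathcal H_\lambda$.

A diagonal argument gives one sequence along which (5) holds a.e. for all these $h,k$. Under (b) no subsequence is needed. Since $Y(z)^{1/2}h\to h_\lambda$ and $\|\Theta(z)\|=1$, we obtain (7). ∎

**Remark.** The proof uses $N(z)$ only on $\operatorname{ran}\gamma(\bar z)^*=\operatorname{ran}Y(z)^{1/2}$. It therefore applies to every $B$-generalized boundary triple in which both extensions are self-adjoint, even if $M(z)^{-1}$ is unbounded. Indeed, $u=R_A(z)f-R_B(z)f$ satisfies $u=\gamma(z)\Gamma_0u$ and $M(z)\Gamma_0u=\Gamma_1u=\gamma(\bar z)^*f$. This is (3) with $N=M^{-1}$.

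## 5. Proof of Theorem B

**Construction.** For $n\ge1$ put $\ell_n=\min\{1,\omega(2^{n+2})^2\}$. Then $\sum\ell_n=\infty$. Discard all indices with $\ell_n<2^{-n}$; the remaining series still diverges. Lay closed intervals $I_n$ of length $\ell_n$ end to end so as to cover $[-1,1]$, then $[-2,2]$, and so on. Every real number lies in infinitely many $I_n$.

Fix a nonzero $\phi\in C_c^\infty(1,2)$ with $0\le\phi\le1$. Set $\phi_n(x)=\phi(2^{-n}x)$ and
$$G_n=\phi_nE_A(I_n)\phi_n,\qquad G=\sum_nG_n,\qquad U=e^{iG},\qquad B=UAU^*.$$
The $\phi_n$ have disjoint supports, so $0\le G\le I$.

We have
$$[A,G_n]=-i\bigl(\phi_n'E_A(I_n)\phi_n+\phi_nE_A(I_n)\phi_n'\bigr).$$
Its operator norm is $O(2^{-n})$. Since $\|uE_A(I_n)\|_{\mathfrak S_2}^2=\ell_n\|u\|_2^2/2\pi$ for $u\in L^2\cap L^\infty$, its trace norm is $O(1)$. Hence its $\mathfrak S_p$ norm is $O(2^{-n(1-1/p)})$, which is summable for $p>1$. So $G$ preserves $\operatorname{dom}A$, and
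$$B-A=\int_0^1e^{isG}\,i[G,A]\,e^{-isG}\,ds\in\mathfrak S_p\qquad(p>1).$$

**Wave operators.** Let $f\in C_c^\infty(-r,r)$ and $f_t=e^{-itA}f=f(\cdot-t)$. Then
$$\|W(t)f-Uf\|=\|(U^*-I)f_t\|\le\|Gf_t\|\le\sum_n\ell_n^{1/2}\|\phi_nf_t\|_{L^1}.$$
The sum vanishes for $t<-r$. For $t\ge\max\{1,2r\}$, only indices with $2^{n+2}\ge t$ contribute, so the sum is at most $\omega(t)\|f\|_{L^1}$. Thus $W_\pm=U$ and $S=I$, with the asserted rate.

**Divergence.** Consider the unit vectors
$$e^\pm(x)=\pm i\sqrt{2\varepsilon}\,e^{iz_\pm x}\mathbf 1_{\{\pm x>0\}}.$$
Their unitary Fourier transforms are $\sqrt{\varepsilon/\pi}\,(\xi-z_\pm)^{-1}$. For $f\in L^2$, the quantity $\|J_A^\pm f(\lambda)-\hat f(\lambda)e^\pm\|^2$ is the Poisson integral of $|\hat f(\cdot)-\hat f(\lambda)|^2$ at $z$. It tends to zero for a.e. $\lambda$.

Since $e^-$ is supported in $x<0$, we have $U^*e^-=e^-$. Therefore $C_Be^-=UC_Ae^-=Ue^+$. Now (18) gives, a.e.,
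$$\bigl(\Theta(z)Y(z)^{1/2}h,Y(z)^{1/2}h\bigr)=\|h_\lambda\|^2(Ue^+,e^+)+o(1).\tag{20}$$

Suppose $\lambda\in I_n$ and take $\varepsilon=2^{-n}$. With $\psi(x)=e^{-x}\phi(x)$,
$$\operatorname{Im}(Ue^+,e^+)=((\sin G)e^+,e^+)\ge(\sin1)\|E_A(I_n)\phi_ne^+\|^2=2\sin1\int_{2^n(I_n-\lambda)}|\hat\psi|^2.$$
The interval of integration contains $0$ and has length at least $1$. Since $|\hat\psi|$ is even, the right side is at least $c=2\sin1\int_0^{1/2}|\hat\psi|^2$. This constant is positive because $\hat\psi(0)\neq0$.

So the imaginary part of (20) has upper limit at least $c\|h_\lambda\|^2$ a.e. By Theorem A(a), (20) converges a.e. along some sequence to the real number $\|h_\lambda\|^2$. Hence it has no limit at a.e. $\lambda$ with $h_\lambda\ne0$. ∎

## 6. Proof of Theorem C

Fix a sign and omit it from $J$. For a family $u=(u_\varepsilon)$ of measurable functions $X\to\mathfrak H$, put
$$[u]=\limsup_{\varepsilon\downarrow0}\int_X\min\{1,\|u_\varepsilon(\lambda)\|\}\,d\mu.$$
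Then $[u-v]$ is a pseudometric. By (15),
$$[J_Hf]=\int_X\min\{1,\|f_H(\lambda)\|\}\,d\mu\le\sqrt\pi\,\|f\|.\tag{21}$$
Let $\mathcal O_H$ be the closure of the linear space $\{J_Hf:f\in\mathfrak H\}$ in this pseudometric. The next lemma does not require $N$ to be injective.

**Lemma 3.**

(i) *$\mathcal O_H$ is stable under multiplication by Borel functions of $\lambda$. It contains $\sqrt\varepsilon\,\gamma_H(z_\pm)k(\lambda)$ for every elementary $k$. These families are dense in $\mathcal O_H$ if the ranges of the $\gamma_H(w)$ span a dense subspace of $\mathfrak H$.*

(ii) *The mean wave operator $W_\pm$ exists if and only if $\mathcal O_A\subset\mathcal O_B$. It exists and is complete if and only if $\mathcal O_A=\mathcal O_B$.*

*Proof.* (i) Multiplication by a Borel function $\varphi$ is continuous, because $[\varphi u]\le m[u]+\mu\{|\varphi|>m\}$ for all $m\ge1$. Stability follows from (16) by truncating $\varphi$. The other two claims follow from (17) and (21).

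(ii) If $W_\pm$ exists, (14) and (16) give $\mathcal O_A\subset\mathcal O_B$, with equality if $W_\pm$ is complete.

Conversely, let $f\in\mathfrak H_A$ and suppose $[J_Af-J_Bg_n]\to0$. By (21), the sections $(g_n)_B$ are Cauchy in measure on $X$. Let $s$ be their limit. By (15),
$$\int_X\min\Bigl\{1,\bigl|\,\|f_A(\lambda)\|-\|(g_n)_B(\lambda)\|\,\bigr|\Bigr\}d\mu\le[J_Af-J_Bg_n].$$
So $\|s(\lambda)\|=\|f_A(\lambda)\|$ a.e. on $X$. Thus $s$ is square integrable and represents some $g\in\mathfrak H_B$, and $[J_Af-J_Bg]=0$.

Off $X$, both $J_Af$ and $J_Bg$ tend to zero a.e. So their difference tends to zero in measure on $\mathbb R$. Both $\|J_Af(\cdot)\|^2$ and $\|J_Bg(\cdot)\|^2$ equal the Poisson integral of the $L^1$ function $\|f_A(\cdot)\|^2$, and therefore converge in $L^1$. Generalized dominated convergence gives $\|J_Af-J_Bg\|_{L^2}\to0$. By (14), $W_\pm f$ exists and equals $g$.

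If also $\mathcal O_B\subset\mathcal O_A$, the same argument with $A,B$ interchanged shows that each $g\in\mathfrak H_B$ arises in this way. ∎

To prove Theorem C, note that $\ker N(\zeta)=\ker\gamma_B(\zeta)$ does not depend on $\zeta$. So every $N(\zeta)$ is injective, and $N(\zeta)=N(\bar\zeta)^*$ has dense range. The density statement of Lemma 3(i) therefore applies to both $A$ and $B$. Moreover,
$$d_\pm(h,k)=\bigl[\sqrt\varepsilon\,\gamma_A(z_\pm)h-\sqrt\varepsilon\,\gamma_B(z_\pm)k\bigr].$$
The first condition of the theorem thus says that $\sqrt\varepsilon\,\gamma_A(z_\pm)h\in\mathcal O_B$ for every constant $h$. By Lemma 3(i), this is equivalent to $\mathcal O_A\subset\mathcal O_B$. Likewise, the second condition is equivalent to $\mathcal O_B\subset\mathcal O_A$. Apply Lemma 3(ii). ∎

The injectivity assumption loses no generality, since $\mathcal H$ can be replaced by $(\ker N(i))^\perp$.

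## 7. Proofs of Theorem D and Corollary E

### Proof of Theorem D

The hypothesis says that $Y_A$ and $Y_B$ are vertically bounded.

*Step 1: mean wave operators.* By (11),
$$J_A^\pm f=J_B^\pm f+\sqrt{\varepsilon/\pi}\,\gamma_B(z_\pm)\gamma_A(z_\mp)^*f.$$
By Lemma 2, $\gamma_A(z_\mp)^*f$ has a limit $k(\lambda)$ a.e. on $X$. Since $\sqrt\varepsilon\,\gamma_B(z_\pm)$ is vertically bounded,
$$J_A^\pm f\sim J_B^\pm f+\sqrt{\varepsilon/\pi}\,\gamma_B(z_\pm)k(\lambda).$$
Approximate $k$ pointwise by its projections onto increasing finite-dimensional subspaces. Vertical boundedness, dominated convergence and Lemma 3(i) give $J_A^\pm f\in\mathcal O_B$.

The second factorization in (11) gives $\mathcal O_B\subset\mathcal O_A$ in the same way. By Lemma 3(ii), the mean wave operators exist and are complete.

*Step 2: ordinary wave operators.* Let $X_m$ be the set of $\lambda\in X$ where $\|Y_A(z)\|$ and $\|Y_B(z)\|$ are at most $m$ for all $\varepsilon\le1$. Let $w=\pm i$. By (15) and (17),
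$$\pi\|(\gamma_H(w)h)_H(\lambda)\|^2\le m\|h\|^2$$
a.e. on $X_m$, simultaneously for all $h$ in a given finite-dimensional subspace.

Let $f\in E_H(X_m)\mathfrak H_H$. Let $h(t)$ be continuous and compactly supported, with values in such a subspace. Plancherel's theorem gives
$$\Bigl|\int(\gamma_H(w)^*e^{-itH}f,h(t))\,dt\Bigr|\le\|f\|\sqrt{\frac m\pi}\,\Bigl\|\int e^{it\lambda}h(t)\,dt\Bigr\|_{L^2(d\lambda)}=\sqrt{2m}\,\|f\|\,\|h\|_{L^2}.$$
Thus $t\mapsto\gamma_H(w)^*e^{-itH}f$ is square integrable.

By (12), the function $(W(t)R_A(i)f,R_B(-i)g)$ has an integrable derivative whenever $f\in E_A(X_m)\mathfrak H_A$ and $g\in E_B(X_m)\mathfrak H_B$. By density, $P_BW(t)P_A$ has weak limits as $t\to\pm\infty$. They must coincide with the mean limits $W_\pm$. Therefore, for $f\in\mathfrak H_A$,
$$\|W(t)f-W_\pm f\|^2=2\|f\|^2-2\operatorname{Re}(W(t)f,W_\pm f)\to0\qquad(t\to\pm\infty).$$

*Step 3: the formula.* By Lemma 1 applied to $-N$, for a.e. $\lambda\in X$ the vectors $N(z)h$ converge for all $h$ in a countable dense set. The operators $Y(z)^{1/2}$ converge strongly, and
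$$\|Y(z)^{1/2}N(z)\|^2=\|\operatorname{Im}N(z)\|$$
stays bounded. Hence $Y(z)^{1/2}N(z)$ converges strongly, and so does $\Theta(z)$.

The limit $\Theta(\lambda+i0)$ is an isometry equal to the identity on $\mathcal H_\lambda^\perp$. So it maps $\mathcal H_\lambda$ into itself, and Theorem A(c) identifies its restriction with $S(\lambda)$. If $N$ is vertically bounded, it converges strongly itself, and (8) follows. ∎

### Proof of Corollary E

(i) Put $K=E_H(I)\gamma_H(i)$. Then $Q_H(z)$ equals $zK^*K+(1+z^2)K^*R_H(z)K$ plus a function holomorphic across the interior of $I$. By the Birman–Èntina theorem [Y, §6.1], $K^*R_H(z)K$ converges a.e. in Hilbert–Schmidt norm whenever $K\in\mathfrak S_2$. Thus $Q_A$ and $Q_B$, and hence $Y$ and $N$, have norm limits a.e. Apply Theorem D.

(ii) For an ordinary triple, (3) is Krein's formula and $\gamma(\zeta)$ is bounded below; see [MN, §2]. So $N(i)$ is compact, and by (10) every $N(w)$ is compact. It suffices to prove that $N$ is vertically bounded.

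Let $E$ be the set of $\lambda\in[-m,m]$ with $\|M(z)\|\le m$ for all $\varepsilon\le1$. By Harnack's inequality, $Y$ is bounded on $D_E$. By (13), $\|M'(z)\|\le\|Y(z)\|/\varepsilon$. Integrating along horizontal segments shows that $M$ is bounded on $D_E$.

Fix $w\in D_E$. By (10) and (13),
$$(I+K(z))N(z)=N(w),\qquad K(z)=N(w)\bigl(M(z)-M(w)\bigr).$$
Split $N(w)$ into a finite rank operator and a sufficiently small remainder. This gives $K=K_0+K_1$ on $D_E$, with $K_0$ bounded in trace norm, $\|K_1\|\le\frac12$, and $K_0(w)=0$. With $L=K_0(I+K_1)^{-1}$, we have $I+K=(I+L)(I+K_1)$.

The function $\det(I+L)$ is bounded and holomorphic on $D_E$, and it equals $1$ at $w$. By §3.3 and the boundary uniqueness theorem for $H^\infty$, it has a nonzero vertical limit at a.e. $\lambda\in E$. The standard inequality
$$\|(I+L)^{-1}\|\le e^{\|L\|_{\mathfrak S_1}}/|\det(I+L)|$$
now shows that $N$ is vertically bounded. ∎

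## 8. Dirichlet-to-Neumann maps

### 8.1. Compact Lipschitz boundaries

Let $n\ge2$, and let $\Sigma$ be the boundary of a bounded Lipschitz domain $\Omega_-\subset\mathbb R^n$. Let $a\in L^\infty$ be a uniformly positive Hermitian matrix function, and let $V\in L^\infty$ be real. Nothing is assumed about their behaviour at infinity.

Put $\mathcal H=H^{1/2}(\Sigma)$, and identify $H^{-1/2}(\Sigma)$ with $\mathcal H$ by the Riesz map. This plays the role of the operator $\jmath$ in [BMN]. Let $\alpha$ be a compact self-adjoint operator in $\mathcal H$. An example is multiplication by a real $L^\infty$ function, viewed as a map $H^{1/2}\to H^{-1/2}$.

With $\Omega$ and $\tau:H^1(\Omega)\to\mathcal H$ as in the table below, consider the form
$$\mathfrak b_\alpha[u,v]=\int_\Omega\bigl(a\nabla u\cdot\overline{\nabla v}+Vu\bar v\bigr)-(\alpha\tau u,\tau v)_{\mathcal H}.$$
The last term is compact on $H^1(\Omega)$, hence infinitesimally form bounded. So $\mathfrak b_\alpha$ is closed and semibounded. Let $H_\alpha$ be its operator in $L^2(\Omega)$, and let $H_D$ be the operator of $\mathfrak b_0$ restricted to $\ker\tau$.

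| $\Omega$ | $\tau$ | $H_D$ | $H_0$ | $H_\alpha$ |
|---|---|---|---|---|
| $\mathbb R^n\setminus\overline{\Omega_-}$ | trace | Dirichlet | Neumann | Robin |
| $\mathbb R^n$ | trace | Dirichlet on $\Sigma$ | free | $\delta$-interaction |
| $\mathbb R^n\setminus\Sigma$ | jump of traces | free | Neumann on $\Sigma$ | $\delta'$-interaction |

In each case $\tau$ has a bounded right inverse $\mathcal E$ whose values are supported in a fixed ball $\mathcal U\supset\overline{\Omega_-}$.

Let $p(\zeta)h\in H^1(\Omega)$ be the unique $u$ with $\tau u=h$ and $(\mathfrak b_0-\zeta)[u,v]=0$ for all $v\in\ker\tau$. Define the Dirichlet-to-Neumann map $\Lambda(\zeta)\in\mathcal B(\mathcal H)$ and the solution operator $q_\alpha(\zeta)$ by
$$(\mathfrak b_0-\zeta)[p(\zeta)h,v]=(\Lambda(\zeta)h,\tau v),\qquad(\mathfrak b_\alpha-\zeta)[q_\alpha(\zeta)h,v]=(h,\tau v)$$
for all $v\in H^1(\Omega)$.

Uniqueness of solutions gives $p=q_\alpha(\Lambda-\alpha)$ and $q_\alpha=p\tau q_\alpha$. Both $p$ and $q_\alpha$ are injective, so $(\Lambda-\alpha)^{-1}=\tau q_\alpha$. Write $\mathcal N=\Lambda^{-1}$ for the Neumann-to-Dirichlet map.

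As maps into $L^2(\Omega)$, $p$ and $q_\alpha$ satisfy (2) for $H_D$ and $H_\alpha$ respectively. The definitions also give
$$q_\alpha(\bar\zeta)^*=\tau R_{H_\alpha}(\zeta),\qquad \Lambda(\bar\zeta)^*=\Lambda(\zeta),\qquad -\operatorname{Im}\Lambda(z)=\varepsilon p(z)^*p(z).$$
The function $R_{H_\alpha}(\zeta)f-R_{H_D}(\zeta)f$ solves the homogeneous problem with boundary value $\tau R_{H_\alpha}(\zeta)f$. Therefore
$$R_{H_\alpha}(\zeta)-R_{H_D}(\zeta)=p(\zeta)(\Lambda(\zeta)-\alpha)^{-1}p(\bar\zeta)^*.$$
Using this for $\alpha$ and for $0$ gives three Krein representations:

| $(A,B)$ | $\gamma_A$ | $\gamma_B$ | $Y$ | $N$ |
|---|---|---|---|---|
| $(H_D,H_\alpha)$ | $p$ | $-q_\alpha$ | $-\operatorname{Im}\Lambda$ | $(\alpha-\Lambda)^{-1}$ |
| $(H_0,H_D)$ | $q_0$ | $p$ | $\operatorname{Im}\mathcal N$ | $\mathcal N^{-1}$ |
| $(H_0,H_\alpha)$ | $q_0$ | $-q_\alpha\alpha$ | $\operatorname{Im}\mathcal N$ | $-(I-\alpha\mathcal N)^{-1}\alpha$ |

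**Theorem F.** *For each of these pairs, the ordinary wave operators exist and are complete. The maps $\Lambda(z)$, $\mathcal N(z)$ and $(\Lambda(z)-\alpha)^{-1}$ have norm limits a.e., and the scattering matrix is given by (8).*

This extends all five applications in [BMN] to every dimension, Lipschitz boundaries and measurable leading coefficients. Unlike [MP1, MP2], it needs no decay of the coefficients. The completeness statement is of classical Birman type; the new content is the formula.

*Proof.* We verify Corollary E(i). Let $H$ be $H_D$ or $H_\alpha$, and let $E=E_H(I)$ with $I$ bounded. Take real $\chi,\chi_1\in C_c^\infty(\mathbb R^n)$ with $\chi=1$ on $\mathcal U$ and $\chi_1=1$ on $\operatorname{supp}\chi$. For $u\in\operatorname{dom}H$,
$$\mathfrak b_\alpha[\chi u,\chi u]=\operatorname{Re}(Hu,\chi^2u)+\int_\Omega(a\nabla\chi\cdot\nabla\chi)|u|^2.$$
Hence
$$\|\chi Ef\|_{H^1}^2\le C\bigl(\|\chi_1Ef\|^2+\|\chi_1E(HE)f\|^2\bigr).$$
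So if $\chi_1E$ belongs to $\mathfrak S_r$ as an operator in $L^2$, then $\chi E\in\mathfrak S_r(L^2,H^1)$.

The embedding into $L^2$ of the $H^1(\Omega)$ functions supported in a fixed ball has singular values $O(j^{-1/n})$. In particular, it belongs to $\mathfrak S_{2n}$. Start from the boundedness of $\chi E:L^2\to H^1$ and use Hölder's inequality for Schatten classes. Induction gives $\chi E\in\mathfrak S_{2n/j}(L^2)$ for $j=1,\dots,n$ and every such $\chi$. Consequently $\chi E\in\mathfrak S_2(L^2,H^1)$.

For $H=H_\alpha$, it follows that $q_\alpha(i)^*E=\tau\chi ER_H(-i)$ is Hilbert–Schmidt.

For $H=H_D$, put $u=R_{H_D}(\zeta)f$ and test its equation with $p(\bar\zeta)h-\mathcal Eh\in\ker\tau$. This gives
$$(f,p(\bar\zeta)h)=(H_Du,\mathcal Eh)-\mathfrak b_0[u,\mathcal Eh].\tag{22}$$
Thus $\|p(\bar\zeta)^*f\|\le C(\|\chi H_Du\|+\|\chi u\|_{H^1})$, and $p(i)^*E$ is Hilbert–Schmidt too.

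Corollary E(i) now applies to all three rows. The asserted norm limits are, up to sign, those of $N$ in the first two rows, including the case $\alpha=0$. ∎

### 8.2. A half-space with an arbitrary bounded Robin coefficient

Let $\Omega=\mathbb R^n_+$, $a=I$, $V=0$, and $\mathcal H=H^{1/2}(\mathbb R^{n-1})$. Let $\alpha$ be multiplication by any real function in $L^\infty(\mathbb R^{n-1})$, with the same identification as before.

The form $\mathfrak b_\alpha$ is closed and semibounded, because $\|\tau u\|_{L^2}^2\le2\|u\|\,\|\partial_nu\|$. The Krein representation of $(A,B)=(H_D,H_\alpha)$ is unchanged. Here $\Lambda(z)$ is the Fourier multiplier $(|\xi|^2-z)^{1/2}(1+|\xi|^2)^{-1/2}$, where the root has positive real part. So $Y=-\operatorname{Im}\Lambda$ is vertically bounded, and $\mathcal H_\lambda$ consists of the functions with Fourier support in $|\xi|^2\le\lambda$.

**Theorem G.** *The ordinary wave operators of $(H_D,H_\alpha)$ exist. For a.e. $\lambda>0$,*
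$$S(\lambda)=\operatorname*{w-lim}_{\varepsilon\downarrow0}\ \Pi_\lambda\Bigl(I-2i\,Y(z)^{1/2}(\alpha-\Lambda(z))^{-1}Y(z)^{1/2}\Bigr)\Big|_{\mathcal H_\lambda}.$$

*Proof.* Let $\mathcal D$ consist of the functions whose odd extension to $\mathbb R^n$ has Fourier transform in $C_c^\infty(\{\xi_n\neq0\})$. It is dense, and $R_A(i)\mathcal D=\mathcal D$.

By (22), $p(-i)^*f$ is, up to sign, the Neumann trace of $R_A(i)f$. For $f\in\mathcal D$, two integrations by parts in $\xi_n$ give $\|p(-i)^*e^{-itA}f\|=O(t^{-2})$. By (12), $R_B(i)W(t)R_A(i)f$ converges as $t\to\pm\infty$ with error $O(|t|^{-1})$. By (11), it differs from $W(t)R_A(i)^2f$ by $O(t^{-2})$.

So the wave operators exist and (6) holds on $\mathcal D$. Apply Theorem A(b) and (c). ∎

For a constant coefficient $\alpha>0$, surface waves give $H_\alpha$ absolutely continuous spectrum in $[-\alpha^2,0]$. The wave operators are then incomplete, and the resolvent difference is not compact. Theorem G therefore lies outside the scope of [BMN], [MP1] and [MN]. Local perturbations of an impedance half-space are studied in [W].
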